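# Sequential Change Diagnosis for General Fault Signatures, and the Gap Between Lorden's and Pollak's Criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential change diagnosis is studied when the post-change distribution evolves with the time since the change and may involve unknown parameters. The false alarm rate is constrained, and so is the conditional probability of a wrong diagnosis given no false alarm, at every change-point. For observations from an exponential family and a general collection of fault signatures, non-asymptotic upper and lower bounds on the optimal delay are obtained under both Lorden's and Pollak's criteria. They agree to first order under polynomial growth conditions. A single procedure attains them, for both criteria and all signatures. It adds to the Vector CuSum certain fictitious models whose only role is to neutralize misleading pre-change data. The two criteria turn out to be governed by different information numbers. These agree when the signatures settle to separated limits, as in composite iid models. For ramp faults they can differ by a constant factor. For three suitable fixed signatures, the optimal Lorden delay is an arbitrarily large power of the optimal Pollak delay.

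## I. Introduction

When a monitored system fails, one needs to know both that something has changed and what has changed. The first task goes back to Page [1], and its minimax theory uses two measures of delay. Lorden's [2] takes the worst case over the change-point and the data before it. Pollak's [3] takes the worst case over the change-point only. In pure detection the choice does not matter to first order: both optimal delays equal the time needed to collect $|\log\alpha|$ nats of information, where $\alpha$ is the false alarm rate. See [4] for dependent data and [5] for time-varying post-change distributions.

The joint problem, *sequential change diagnosis*, was formulated by Nikiforov [6]. His Generalized CuSum, its window-limited version [7] and the Matrix CuSum [8] control Lorden's delay. Their identification guarantees, however, concern a change that is present when monitoring starts. The Vector CuSum [9], [10] aims at every change-point, but was analyzed under Pollak's criterion.

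Warner and Fellouris [11] explained how pre-change data mislead the former procedures, and noted that the argument in [9] disregards the conditioning on no false alarm. They asked for a procedure that asymptotically minimizes Lorden's delay while controlling the conditional probability of a wrong diagnosis at as many change-points as possible. Their Adaptive Matrix CuSum does so for a restricted set of change-points, when the false alarm rate vanishes fast enough. In [12] they covered all change-points when exactly one of several independent channels is affected; see also [13].

These last works assume finitely many iid post-change regimes, and non-iid and composite models are left as open directions in [11]. Such models are the rule in fault diagnosis. A fault has an unknown size and leaves a time-varying *signature* in the residuals [14]. The existing results for general models [7], [15], [16] rest on information numbers that compare alternatives with a common change-point. They also place a prior on the change-point or restrict the times at which errors are counted. To our knowledge, the optimal delay under a constraint at every change-point has not been found for these models under either criterion.

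The first goal of this paper is to find it. We introduce information functions $\mathcal K,\mathcal P,\mathcal L$. Let $\beta$ be the tolerance to wrong diagnoses. We show that the optimal Pollak delay is essentially the first time at which $\mathcal K\ge|\log\alpha|$ and $\mathcal P\ge|\log\beta|$, and that the same holds for Lorden's delay with $\mathcal L$ in place of $\mathcal P$ (Theorem 7). The bounds are non-asymptotic and require no relation between $\alpha$ and $\beta$.

The second goal is to attain both bounds with one procedure, simultaneously for all faults. The diagnosis may be a label, a set of affected channels, or an estimate of prescribed accuracy.

The final goal is to show that the two criteria pose different problems. Lorden's delay for a given fault can be dictated by the difficulty of separating two *other* faults, and can exceed Pollak's by an arbitrary power (Theorem 10). We know of no earlier first-order separation of these criteria for independent observations.

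We use several classical ideas. Geometric mixtures of two laws are due to Chernoff [17]. Our stopping argument adapts the identity that truncates Lorden's 2-SPRT [18]. Lower bounds through a law lying between two hypotheses go back to Hoeffding [19]. The choice of change-point in the false alarm lower bound is Lai's [4], and the induction in Lemma 3 is that of the local lemma [20].

Section II states the problem, Section III defines the information functions, and Section IV presents the procedure. Section V contains the analysis and Section VI three applications. Section VII concludes, and the longer proofs are in Appendices A–D.

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $x^+=\max\{x,0\}$. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ is bounded away from $0$ and $\infty$.

## II. Problem Statement

The pre-change density $f$ belongs to an exponential family
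$$p_\eta(x)=f(x)\exp\{\langle\eta,s(x)\rangle-\Psi(\eta)\},\qquad \eta\in\mathcal E\subseteq\mathbb R^m,$$
where $\mathcal E$ is closed, convex and contains $0$. The Kullback–Leibler divergence of $p_\xi$ from $p_\eta$ is
$$\mathsf{Div}(\xi\|\eta)=\Psi(\eta)-\Psi(\xi)-\langle\nabla\Psi(\xi),\eta-\xi\rangle .$$

A *path* is a map $\xi:\mathbb Z\to\mathcal E$ that vanishes at all sufficiently negative times. For paths we set
$$\xi^{[k]}(t)=\xi(t-k),\qquad \|\xi\|_n^2=\sum_{t\le n}|\xi(t)|^2,\qquad \mathsf{Div}_n(\xi\|\eta)=\sum_{t\le n}\mathsf{Div}(\xi(t)\|\eta(t)).$$
A *signature* is a path that vanishes for $t\le0$.

We are given a possibly infinite family $\mathcal M$ of signatures. For $\nu\ge0$ and $\mu\in\mathcal M$, under $\mathbb P_{\nu,\mu}$ the observations $X_1,X_2,\dots$ are independent and $X_t$ has density $p_{\mu(t-\nu)}$. Under $\mathbb P_\infty$ they are iid with density $f$. To allow randomization, we also observe independent uniform variables $U_1,U_2,\dots$ on $[0,1]$, and set $\mathcal F_n=\sigma(X_t,U_t:t\le n)$.

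The object of diagnosis is a map $\phi:\mathcal M\to\mathbb R^{m'}$, with a tolerance $\delta\ge0$. A decision $D$ is *wrong for $\mu$* if $|D-\phi(\mu)|_\infty>\delta$. Two signatures *conflict* if $|\phi(\mu_1)-\phi(\mu_2)|_\infty>2\delta$. Every decision is wrong for at least one member of a conflicting pair. If a set of signatures contains no conflicting pair, the coordinatewise midrange of $\phi$ over the set is right for all its members. Classification is the case where $\phi$ is a label and $\delta=0$.

A *procedure* is a stopping time $T\ge1$ together with an $\mathcal F_T$-measurable decision $D$. For $\alpha,\beta\in(0,1)$, it belongs to $\mathcal C(\alpha,\beta)$ if $\mathbb E_\infty[T]\ge1/\alpha$ and
$$\mathbb P_{\nu,\mu}(\nu<T<\infty,\ D\text{ is wrong for }\mu)\le\beta\,\mathbb P_\infty(T>\nu)\quad\text{for all }\nu\ge0,\ \mu\in\mathcal M. \tag{1}$$
This is the constraint of [11], imposed at all change-points. Lorden's and Pollak's delays are
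$$\mathcal J^L_\mu[T]=\sup_\nu\operatorname{ess\,sup}\mathbb E_{\nu,\mu}[(T-\nu)^+\mid\mathcal F_\nu],\qquad 
\mathcal J^P_\mu[T]=\sup_\nu\mathbb E_{\nu,\mu}[T-\nu\mid T>\nu].$$
Throughout, $b=|\log\alpha|$ and $h=|\log\beta|$.

### A. Assumptions

**(A1)** There are $0<\underline\sigma\le\bar\sigma$ and $r_0\in(0,1]$ such that, at every point within distance $r_0$ of $\mathcal E$, the Hessian of $\Psi$ exists and has its eigenvalues in $[\underline\sigma,\bar\sigma]$. Decreasing $r_0$, we assume $\bar\sigma r_0^2\le1$.

**(A2)** The family $\mathcal M$ contains a conflicting pair, and $|\mu(1)|\le V$ for some $V\ge1$ and all $\mu\in\mathcal M$.

We fix the constants
$$\gamma=\bar\sigma/\underline\sigma,\qquad L=\bar\sigma/\sqrt{2\underline\sigma},\qquad C_1=2L+8+4\sqrt{5(\gamma+1)} .$$
Let $\operatorname{sep}(w)$ be the infimum of all the numbers $\|\mu\|_w^2$ and $\|\mu_1-\mu_2^{[k]}\|_w^2$, where $\mu\in\mathcal M$, the pair $\mu_1,\mu_2$ conflicts, and $k\ge0$.

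**(A3)** There are an integer $w\ge1$ and a finite set $\mathcal N\subseteq\mathcal M$ with the following two properties. Set
$$W=2w,\qquad \lambda=\log\{W|\mathcal N|(b+h+5)\},\qquad \Gamma=(1+2C_1)^2(b+h+\lambda).$$
First, every $\mu\in\mathcal M$ has a representative $\hat\mu\in\mathcal N$ with $\|\mu-\hat\mu\|_W\le r_0/(h+2)$. Second, $\operatorname{sep}(w)\ge8\Gamma/\underline\sigma$.

Note that $\lambda>2$, $e^\lambda\ge5W$ and $e^{2\lambda}\ge50W$.

Assumption (A3) says that the faults can eventually be told apart. Some such condition is needed: if $\|\mu_1-\mu_2^{[k]}\|_w$ stays bounded in $w$, the two laws are equivalent by Kakutani's theorem.

We call $\mathcal M$ *polynomial* if there are $\kappa,\kappa'>0$ such that

- $\operatorname{sep}(w)\ge w^\kappa$ for all large $w$;
- for all $w\geq 1$ and $\varepsilon\le1$, the family has an $\varepsilon$-net in $\|\cdot\|_w$ of size at most $(2w/\varepsilon)^{\kappa'}$.

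For large $b+h$, (A3) then holds with $w=\lceil(b+h)^{2/\kappa}\rceil$ and $\lambda=O(\log(b+h))$. We always make such a choice for polynomial families.

### B. Examples

Assumption (A1) holds for Gaussian means with $\mathcal E=\mathbb R^m$. It also holds for compact convex subsets of the interior of the parameter space of any minimal exponential family.

Constant signatures give iid post-change models. Finitely many densities $g_i$, as in [11], are covered by taking a minimal version of the statistic $s=(\log(g_i/f))_i$, provided that $\Psi$ is finite near the convex hull of the corresponding parameters.

Dependent data are covered through innovations. In a linear Gaussian state-space model with an additive fault and a steady-state Kalman filter, the standardized innovations are independent $\mathcal N(\mu(t-\nu),I)$ vectors. Here $\mu$ is the response of the filter to the fault [14].

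## III. The Effect of Pre-Change Data

Informally, a procedure cannot stop on data whose probability is much larger than $\beta$ under each of two conflicting hypotheses. These hypotheses need not share a change-point. For a path $\xi$ we therefore define
$$\mathcal R_n(\xi)=\inf\ \max_{j=1,2}\mathsf{Div}_n\big(\xi\,\|\,\mu_j^{[k_j]}\big),$$
where the infimum is over conflicting $\mu_1,\mu_2\in\mathcal M$ and all $k_1,k_2\in\mathbb Z$.

Place the true change at time $0$. Under Pollak's criterion the earlier data are typical of $f$, whereas under Lorden's they are arbitrary. Accordingly, we set
$$\mathcal K_\mu(n)=\mathsf{Div}_n(\mu\|0),\qquad \mathcal P_\mu(n)=\mathcal R_n(\mu),\qquad 
\mathcal L_\mu(n)=\inf\{\mathcal R_n(\xi):\ \xi(t)=\mu(t)\text{ for all }t\ge1\}. \tag{2}$$
These functions are non-decreasing in $n$. Taking $k_1=k_2=n$ shows that $\mathcal L_\mu\le\mathcal P_\mu\le\mathcal K_\mu$. Define
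$$N^L_\mu(x,y)=\inf\{n\ge1:\ \mathcal K_\mu(n)\ge x,\ \mathcal L_\mu(n)\ge y\},$$
and define $N^P_\mu$ in the same way with $\mathcal P_\mu$.

The least favorable pre-change data can be found explicitly.

**Lemma 1.** *Let $\eta_1,\eta_2$ be paths, $\mu$ a signature, and $\eta_u=(1-u)\eta_1+u\eta_2$ for the mixture with weight $u\in[0,1]$. Put $d_j=\sum_{t=1}^n\mathsf{Div}(\mu(t)\|\eta_j(t))$ and*
$$J(u)=\sum_{t\le0}\big\{(1-u)\Psi(\eta_1(t))+u\Psi(\eta_2(t))-\Psi((1-u)\eta_1(t)+u\eta_2(t))\big\},$$
$$F(u)=J(u)+(1-u)d_1+ud_2 .$$
*Then $J$ and $F$ are non-negative and concave, and*
$$\min_\xi\max_{j=1,2}\mathsf{Div}_n(\xi\|\eta_j)=\max_{0\le u\le1}F(u),$$
*where $\xi$ ranges over the paths that equal $\mu$ for $t\ge1$.*

*Proof.* The first claim follows from the convexity of $\Psi$. For every such $\xi$,
$$(1-u)\mathsf{Div}_n(\xi\|\eta_1)+u\,\mathsf{Div}_n(\xi\|\eta_2)=F(u)+\mathsf{Div}_0\big(\xi\,\|\,(1-u)\eta_1+u\eta_2\big).$$
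So the minimum is at least $\max F$.

Let $\xi_u$ equal the mixture with weight $u$ for $t\le0$ and equal $\mu$ afterwards. Put $A_j(u)=\mathsf{Div}_n(\xi_u\|\eta_j)$. Then $F=(1-u)A_1+uA_2$, and differentiating the definition of $F$ gives $F'=A_2-A_1$. At an interior maximizer, $A_1=A_2=F$. At a maximizer $u=0$ we have $F=A_1\ge A_2$, and at a maximizer $u=1$ we have $F=A_2\ge A_1$. ∎

For Gaussian means, $J(u)=u(1-u)\|\eta_1-\eta_2\|_0^2/2$.

The next lemma shows that hypotheses with old change-points can be ignored.

**Lemma 2.**

*(i) If $\mu_1,\mu_2$ conflict and $\min_jk_j\le n-v$ for an integer $v\ge1$, then every path $\xi$ satisfies*
$$\max_j\mathsf{Div}_n(\xi\|\mu_j^{[k_j]})\ge\underline\sigma\operatorname{sep}(v)/8 .$$

*(ii) $\mathcal L_\mu(W)\ge\Gamma$ for every $\mu\in\mathcal M$.*

*Proof.* In (i), the two shifted signatures are at distance at least $\sqrt{\operatorname{sep}(v)}$ in $\|\cdot\|_n$. Hence $\xi$ is at least half as far from one of them. Now use $\mathsf{Div}_n(\xi\|\eta)\ge\underline\sigma\|\xi-\eta\|_n^2/2$.

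For (ii), apply (i) with $v=w$ if $\min_jk_j\le w$. Otherwise both shifted signatures vanish up to time $w$, and both divergences are at least $\underline\sigma\|\mu\|_w^2/2\ge\Gamma$. ∎

## IV. The Bridged Vector CuSum

At time $n$ the *hypotheses* are the paths $c^{[k]}$ with $c\in\mathcal N$ and $(n-W)^+\le k<n$. Let $G=\lceil h\rceil+3$. Three hypotheses $c_j^{[k_j]}$, $j=0,1,2$, and a weight $u\in\{0,1/G,\dots,1\}$ define a *bridge*
$$\xi(t)=\begin{cases}(1-u)\,c_1^{[k_1]}(t)+u\,c_2^{[k_2]}(t),&t\le k_0,\\ c_0^{[k_0]}(t),&t>k_0.\end{cases}$$
Every hypothesis is a bridge, there are at most $e^{3\lambda}$ bridges, and all of them vanish for $t\le(n-W)^+$. Let
$$Z_n(\xi)=\sum_{t=1}^n\log\frac{p_{\xi(t)}(X_t)}{f(X_t)},\qquad Z_n^*=\max_{\text{bridges }\xi}Z_n(\xi),$$
and set
$$B=b+5\lambda,\qquad H=h+8\lambda,\qquad \epsilon=\alpha\beta e^{-2\lambda}.$$

A hypothesis $\eta$ *survives* at time $n$ if $Z_n^*-Z_n(\eta)<H$. Let $\mathcal S_n$ be the set of $\mu\in\mathcal M$ such that some hypothesis $\hat\mu^{[k]}$ survives. The stopping time $\tau$ is the first $n$ at which

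- **(a)** $Z_n^*\ge B$ and $\mathcal S_n$ contains no conflicting pair, or
- **(b)** $U_n\le\epsilon$.

In case (a), the decision $\hat\tau$ is the midrange of $\phi$ over $\mathcal S_\tau$. If that set is empty, or if only (b) holds, the decision is arbitrary.

**Remark.** If $Z_n^*$ were maximized over the hypotheses alone, rule (a) would essentially be a window-limited Vector CuSum [7], [9]. A bridge is in general not a possible law of the data. It fits pre-change data that lie between two conflicting hypotheses, and so allows one of them to be discarded, whatever those data are. Rule (b) only serves to keep the expected delay finite if a signature is missed and then fades.

## V. Performance Analysis

Throughout this section (A1)–(A3) hold. Lemma 11, in Appendix A, collects the facts about exponential families that we use.

### A. False alarm control

**Lemma 3.** *We have $\mathbb E_\infty[\tau]\ge1/\alpha$. Moreover, if an event $E$ depends only on $(X_t,U_t)$ for $t>\nu-W$, then*
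$$\mathbb P_{\nu,\mu}(E\mid\tau>\nu)\le2\,\mathbb P_{\nu,\mu}(E). \tag{3}$$

*Proof.* Let $E_n$ be the event that (a) or (b) holds at time $n$. Each $e^{Z_n(\xi)}$ has mean one under $\mathbb P_\infty$, so
$$\mathbb P_\infty(E_n)\le e^{3\lambda-B}+\epsilon\le\epsilon_0:=2\alpha e^{-2\lambda}.$$
Note that $(1-2\epsilon_0)^W\ge1/2$.

We show by induction that $\mathbb P_\infty(\tau=n\mid\tau\ge n)\le2\epsilon_0$. Suppose this holds before time $n$, and let $n'=(n-W)^+$. Then $\mathbb P_\infty(\tau>n')\le2\mathbb P_\infty(\tau\ge n)$. Since $E_n$ is independent of $\mathcal F_{n'}$,
$$\mathbb P_\infty(\tau=n)\le\epsilon_0\,\mathbb P_\infty(\tau>n')\le2\epsilon_0\,\mathbb P_\infty(\tau\ge n).$$

It follows that $\mathbb E_\infty[\tau]\ge1/(2\epsilon_0)\ge1/\alpha$, and that $\mathbb P_\infty(\tau>(\nu-W)^+)\le2\mathbb P_\infty(\tau>\nu)$. The last inequality gives (3), because $E$ is independent of $\{\tau>(\nu-W)^+\}$. ∎

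### B. Delay analysis

**Lemma 4.** *Let $1\le n\le W$ and $x\ge\lambda$, and suppose that $\sqrt{\mathcal K_\mu(n)}\ge\sqrt b+C_1\sqrt x$. Then, for every $\nu$:*

*(i) if $\sqrt{\mathcal L_\mu(n)}\ge\sqrt h+C_1\sqrt x$, then $\mathbb P_{\nu,\mu}(\tau>\nu+n\mid\mathcal F_\nu)\le e^{-x}$ almost surely;*

*(ii) if $\sqrt{\mathcal P_\mu(n)}\ge\sqrt h+C_1\sqrt x$, then $\mathbb P_{\nu,\mu}(\tau>\nu+n\mid\tau>\nu)\le2e^{-x}$.*

*Proof.* Appendix B. ∎

By Lemma 2(ii), these conditions hold for $n=W$ and $x=b+h+3\lambda$. Hence
$$\mathbb P_{\nu,\mu}(\tau>\nu+W\mid\mathcal F_\nu)\le\epsilon/10. \tag{4}$$

Let $C\ge2C_1$ be the constant fixed in Appendix C. It depends only on $\underline\sigma,\bar\sigma,r_0,V$. Set
$$b_\pm=\big[(\sqrt b\pm C\sqrt\lambda)^+\big]^2,\qquad h_\pm=\big[(\sqrt h\pm C\sqrt\lambda)^+\big]^2 .$$

**Theorem 5.** *For every $\mu\in\mathcal M$ and $\star\in\{L,P\}$,*
$$\mathcal J^\star_\mu[\tau]\le N^\star_\mu(b_+,h_+)+1 .$$

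*Proof.* Lemma 4 applies with $n=\min\{N_\mu^\star(b_+,h_+),W\}$ and $x=2\lambda$. After time $\nu+W$, rule (b) bounds the expected remaining time by $1/\epsilon$. By (4), the relevant conditional expected delay is therefore at most
$$n+2We^{-2\lambda}+\frac{\epsilon}{10}\cdot\frac1\epsilon\le n+1 .\qquad∎$$

### C. False isolation control

**Theorem 6.** *The procedure $(\tau,\hat\tau)$ belongs to $\mathcal C(\alpha,\beta)$.*

*Proof.* By Lemma 3, it remains to verify (1). For $\nu<n\le\nu+W$, the path $\hat\mu^{[\nu]}$ is a hypothesis at time $n$. Let $A_n$ be the event that it does not survive.

Under $\mathbb P_{\nu,\hat\mu}$, each variable $\exp\{Z_n(\xi)-Z_n(\hat\mu^{[\nu]})\}$ has mean one. Thus $\mathbb P_{\nu,\hat\mu}(A_n)\le e^{3\lambda-H}=e^{-h-5\lambda}$. Lemma 11(d) with $r=h+2$ then gives
$$\mathbb P_{\nu,\mu}(A_n)\le2e^{-(h+5\lambda)(1-1/r)}\le2\beta e^{-2\lambda}.$$

If the procedure stops at such an $n$ by rule (a) and $A_n$ does not occur, then $\mu\in\mathcal S_n$ and the decision is right. So on $\{\tau>\nu\}$ a wrong decision requires one of three things:

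- $\tau>\nu+W$;
- rule (b) holds at some $n\in(\nu,\nu+W]$;
- $A_n$ occurs for some $n\in(\nu,\nu+W]$.

By (3) and (4), its conditional probability is at most $\epsilon/10+W\epsilon+4W\beta e^{-2\lambda}<\beta$. ∎

### D. Optimality

The following is our main result.

**Theorem 7.** *For all $\alpha,\beta\in(0,1)$ for which (A3) holds, every $\mu\in\mathcal M$, and $\star\in\{L,P\}$,*
$$\Big(1-\frac1\lambda\Big)N^\star_\mu(b_-,h_-)\ \le\inf_{(T,D)\in\mathcal C(\alpha,\beta)}\mathcal J^\star_\mu[T]\ \le\ \mathcal J^\star_\mu[\tau]\ \le\ N^\star_\mu(b_+,h_+)+1 .$$

*Proof.* The last two inequalities are Theorems 6 and 5. The first is proved in Appendix C. ∎

**Corollary 7.1.** *Let $\mathcal M$ be polynomial. Suppose that $\mathcal K_\mu$ and $\mathcal L_\mu$ are regularly varying with positive indices. Then, as $\min\{\alpha,\beta\}\to0$ at arbitrary relative rates,*
$$\inf_{\mathcal C(\alpha,\beta)}\mathcal J^L_\mu\sim\mathcal J^L_\mu[\tau]\sim N^L_\mu(b,h).$$
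*The same holds for Pollak's criterion with $\mathcal P_\mu$ in place of $\mathcal L_\mu$.*

*Proof.* We have $N^L_\mu(x,y)=\max\{n_1(x),n_2(y)\}$, where the inverse functions $n_1,n_2$ are regularly varying with positive indices. So $N^L_\mu(b,h)$ is at least a positive power of $b+h$. Also $\lambda\to\infty$ and $\lambda=O(\log(b+h))$.

If $h\ge\lambda^2$, then $h_\pm\sim h$ and $n_2(h_\pm)\sim n_2(h)$. Otherwise $n_2(h_\pm)$ and $n_2(h)$ are bounded by a power of $\lambda$, and are negligible. The same applies to $b$ and $n_1$. ∎

## VI. Applications

All infima in this section are over $\mathcal C(\alpha,\beta)$, and all are attained to the stated accuracy by $\tau$.

### A. Composite iid models and stable systems

Suppose that the signatures are uniformly bounded, converge uniformly to limits $\bar\mu$, and satisfy the net condition in the definition of a polynomial family. Suppose also that $\inf_\mu|\bar\mu|>0$, and that $\inf|\bar\mu_1-\bar\mu_2|>0$ over conflicting pairs. Put
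$$I_\mu=\mathsf{Div}(\bar\mu\|0),\qquad I^*_\mu=\inf_{\mu_1,\mu_2\text{ conflicting}}\ \max_j\mathsf{Div}(\bar\mu\|\bar\mu_j).$$

**Theorem 8.** *As $\min\{\alpha,\beta\}\to0$,*
$$\inf\mathcal J^L_\mu\sim\inf\mathcal J^P_\mu\sim\max\Big\{\frac b{I_\mu},\ \frac h{\min\{I_\mu,I_\mu^*\}}\Big\}.$$

*Proof.* Appendix D. ∎

In classification, $I^*_\mu$ is the smallest divergence from $\bar\mu$ to the limit of a signature with another label. Theorem 8 covers continuous families of iid alternatives. It also covers step faults of unknown size in linear systems with a stable filter and separated steady-state responses. Under (A1), the problem of [11] with all change-points allowed is a special case.

### B. Ramp faults

Let the observations be Gaussian with unit variance. Consider two faults with different labels, $\mu_1(t)=3t^+$ and $\mu_2(t)=t^+$.

**Theorem 9.** *As $\min\{\alpha,\beta\}\to0$,*
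$$\inf\mathcal J^L_{\mu_1}\sim\max\{2b/3,\ 6h\}^{1/3},\qquad \inf\mathcal J^P_{\mu_1}\sim\max\{2b/3,\ (2+\sqrt3)h\}^{1/3}.$$

*Proof.* Appendix D. ∎

Comparing the two ramps at a common change-point would give $3h/2$ in place of $6h$ and $(2+\sqrt3)h$. That comparison misses the fact that a steep new ramp resembles a gentle ramp that began earlier.

### C. A gap of arbitrary polynomial order

Consider three independent Gaussian channels with unit variance. Fix $0<a<a'<1/2$. Take three faults with distinct labels, whose signatures for $t\ge1$ are
$$\mu_1(t)=(1,0,0),\qquad \mu_2(t)=(1,t^{-a},0),\qquad \mu_3(t)=(1,t^{-a},t^{-a'}).$$

**Theorem 10.** *As $\alpha=\beta\to0$,*
$$\inf\mathcal J^P_{\mu_1}\sim\{2(1-2a)h\}^{1/(1-2a)},\qquad \inf\mathcal J^L_{\mu_1}\asymp h^{\,1+2a/(1-2a')}.$$
*If $\mu_3$ is removed from the family, both optimal delays are of order $h^{1/(1-2a)}$.*

*Proof.* Appendix D. ∎

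For $a=1/4$ and $a'=0.49$, the two orders are $h^2$ and $h^{26}$. Their ratio of exponents is unbounded as $a'\uparrow1/2$.

The least favorable pre-change data imitate the second fault for a long time, during which no procedure can separate it from the third. When the first fault then occurs, it looks like an aged version of both.

## VII. Conclusion

We have determined, to first order, the optimal Lorden and Pollak delays for the diagnosis of time-varying and composite faults, with the probability of a wrong diagnosis controlled at every change-point. One procedure attains both, although the two can be of different orders.

Several questions remain. The procedure evaluates up to $e^{3\lambda}$ likelihoods of $W$ observations per step. For polynomial families this is polynomial in $b+h$, but the procedure is not recursive and its constants are conservative. We have not addressed the conjecture of [11] about the Adaptive Matrix CuSum itself. It would also be of interest to treat an unknown pre-change law, and dependence that cannot be removed by passing to innovations.

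## Appendix A: Properties of the Exponential Family

In this appendix $\xi,\eta,\xi',\eta'$ are $\mathcal E$-valued sequences on a finite set of times, and $\mathsf{Div}$ and $\|\cdot\|^2$ are summed over that set. We write $\mathbb P_\xi$ for the product law, and set $Y=\log(d\mathbb P_\xi/d\mathbb P_\eta)$ and $d=\mathsf{Div}(\xi\|\eta)=\mathbb E_\xi[Y]$. For $y>0$ let
$$g_y(d)=d-2\sqrt{\gamma dy}-y .$$
Since $g_y(d)=(\sqrt d-\sqrt{\gamma y})^2-(\gamma+1)y$, for every $A\ge0$ we have
$$\sqrt d\ge\sqrt A+2\sqrt{(\gamma+1)y}\quad\Longrightarrow\quad g_y(d)\ge A. \tag{5}$$

**Lemma 11.**

*(a) $\underline\sigma\|\xi-\eta\|^2\le2d\le\bar\sigma\|\xi-\eta\|^2$.*

*(b) $\big|\sqrt{\mathsf{Div}(\xi\|\eta)}-\sqrt{\mathsf{Div}(\xi'\|\eta')}\big|\le L(\|\xi-\xi'\|+\|\eta-\eta'\|)$.*

*(c) $\operatorname{Var}_\xi(Y)\le2\gamma d$ and $\mathbb P_\xi(Y<g_y(d))\le e^{-y}$.*

*(d) If $r\ge2$ and $\|\xi-\eta\|\le r_0/r$, then $\mathbb P_\xi(E)\le2\,\mathbb P_\eta(E)^{1-1/r}$ for every event $E$.*

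*Proof.* Part (a) is Taylor's formula.

(b) The gradients of $\mathsf{Div}$ in its two arguments have blocks $\nabla^2\Psi(\xi(t))(\xi(t)-\eta(t))$ and $\nabla\Psi(\eta(t))-\nabla\Psi(\xi(t))$. Both gradients have norm at most $\bar\sigma\|\xi-\eta\|\le2L\sqrt d$. So $\sqrt{\mathsf{Div}}$ is $L$-Lipschitz in each argument on the convex domain.

(c) Put $\Delta=\xi-\eta$. Then $Y-d=\sum_t\langle\Delta(t),s(X_t)-\nabla\Psi(\xi(t))\rangle$, whose variance is at most $\bar\sigma\|\Delta\|^2\le2\gamma d$.

For $\theta\in(0,1]$, the points $\xi(t)-\theta\Delta(t)$ lie in $\mathcal E$. Hence
$$\log\mathbb E_\xi\big[e^{-\theta(Y-d)}\big]\le\tfrac12\bar\sigma\theta^2\|\Delta\|^2\le\gamma\theta^2d ,$$
and so $\mathbb P_\xi(Y<d-\gamma\theta d-y/\theta)\le e^{-y}$. Take $\theta=\min\{1,\sqrt{y/(\gamma d)}\}$.

(d) The points $\eta(t)+r\Delta(t)$ lie within distance $r_0$ of $\mathcal E$. By convexity and Taylor's formula,
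$$\log\mathbb E_\eta[e^{rY}]=\sum_t\big\{\Psi(\eta(t)+r\Delta(t))-\Psi(\eta(t))-r[\Psi(\xi(t))-\Psi(\eta(t))]\big\}\le\tfrac12\bar\sigma r^2\|\Delta\|^2\le\tfrac12 .$$
Now apply Hölder's inequality. ∎

## Appendix B: Proof of Lemma 4

Put $\eta_0=\hat\mu^{[\nu]}$ and $y=5x$. Hypotheses and bridges are those at time $\nu+n$. In particular, $\eta_0$ is a hypothesis.

**Part (i).** For $\eta$ equal to a hypothesis or to the zero path, define
$$Y(\eta)=\sum_{t=\nu+1}^{\nu+n}\log\frac{p_{\eta_0(t)}(X_t)}{p_{\eta(t)}(X_t)},\qquad d(\eta)=\mathbb E_{\nu,\hat\mu}[Y(\eta)].$$
Let $E$ be the event that $Y(\eta)\ge g_y(d(\eta))$ for all these $\eta$. There are at most $e^\lambda$ of them, so Lemma 11(c) gives $\mathbb P_{\nu,\hat\mu}(E^c)\le e^{-4x}$. By Lemma 11(d),
$$\mathbb P_{\nu,\mu}(E^c)\le2e^{-2x}\le e^{-x}.$$
The event $E$ depends only on post-change observations. So it suffices to show that, on $E$, rule (a) holds at time $\nu+n$ for all values of $X_1,\dots,X_\nu$.

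*Detection.* By Lemma 11(b), $\sqrt{d(0)}\ge\sqrt{\mathcal K_\mu(n)}-L$. Also $\sqrt B\le\sqrt b+3\sqrt x$. By (5) and the choice of $C_1$, on $E$ we have
$$Z^*_{\nu+n}\ge Z_{\nu+n}(\eta_0)=Y(0)\ge B .$$

*Identification.* Let $\mu_1,\mu_2$ conflict, and let $\eta_j=\hat\mu_j^{[k_j]}$, $j=1,2$, be hypotheses. We show that they do not both survive.

Let $J$ and $F$ be the functions of Lemma 1 for $\eta_1,\eta_2$ and the signature $\hat\mu$, with time $\nu$ playing the role of time $0$. Thus $d_j=d(\eta_j)$. Take the minimizing path of that lemma and replace its post-change part by $\mu^{[\nu]}$. Replace also each $\eta_j$ by $\mu_j^{[k_j]}$. Up to time $\nu+n$, each path moves by at most $1$ in norm. So Lemma 11(b) and definition (2) give
$$\sqrt{\max F}\ge\sqrt{\mathcal L_\mu(n)}-2L\ge\sqrt h+(C_1-2L)\sqrt x .$$

Move from the maximizer of $F$ towards the farther endpoint of $[0,1]$ until a grid point $u$ is reached. Since $F$ is concave and non-negative, $F(u)\ge(1-2/G)\max F$. Since $G\ge4$ and $2\sqrt h/G\le1$, it follows that
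$$\sqrt{F(u)}\ge\sqrt h-1+\tfrac12(C_1-2L)\sqrt x\ge\sqrt H+2\sqrt{(\gamma+1)y}. \tag{6}$$

Let $\xi$ be the bridge defined by $\eta_0,\eta_1,\eta_2$ and $u$. In the following combination the pre-change observations cancel:
$$Z_{\nu+n}(\xi)-(1-u)Z_{\nu+n}(\eta_1)-uZ_{\nu+n}(\eta_2)=J(u)+(1-u)Y(\eta_1)+uY(\eta_2). \tag{7}$$
On $E$, by the concavity of the square root and $J(u)\ge0$, the right side is at least $g_y(F(u))$. By (5) and (6), this is at least $H$. Therefore $Z^*_{\nu+n}-Z_{\nu+n}(\eta_j)\ge H$ for at least one $j$. Hence $\mathcal S_{\nu+n}$ contains no conflicting pair.

**Part (ii).** Define $E$ as before, but now with
$$Y(\eta)=Z_{\nu+n}(\eta_0)-Z_{\nu+n}(\eta),\qquad d(\eta)=\mathsf{Div}_{\nu+n}(\eta_0\|\eta).$$
Again $\mathbb P_{\nu,\mu}(E^c)\le e^{-x}$, and $Z^*_{\nu+n}\ge B$ on $E$.

For $\eta_1,\eta_2$ as above, Lemma 11(b) gives $\max_j\sqrt{d(\eta_j)}\ge\sqrt{\mathcal P_\mu(n)}-2L$. By (5), on $E$ we have $Y(\eta_j)\ge H$ for at least one $j$, and that hypothesis does not survive. So rule (a) holds on $E$. This event depends only on observations after time $\nu-W$, and (3) completes the proof. ∎

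## Appendix C: Proof of the Lower Bound in Theorem 7

Fix $(T,D)\in\mathcal C(\alpha,\beta)$ and $\star\in\{L,P\}$, and let $n=N^\star_\mu(b_-,h_-)-1$. Since $T\ge1$, we may assume that $n\ge1$. By Lemma 2(ii), $n<W$. At time $n$, at least one of the two inequalities defining $N_\mu^\star$ fails.

If $x\in\{b,h\}$ and $x_->0$, then $x\ge C^2\lambda$. Consequently,
$$x_-\le x-C\sqrt{x\lambda},\qquad \lambda\le\sqrt{x\lambda}. \tag{8}$$
We take $C$ large enough for the finitely many requirements below. They involve only $\underline\sigma,\bar\sigma,r_0,V$.

**Case 1: $\mathcal K_\mu(n)<b_-$.** There is a $\nu$ with $\mathbb P_\infty(T>\nu)>0$ and
$$\mathbb P_\infty(T\le\nu+n\mid T>\nu)\le n\alpha .$$
Otherwise $\mathbb E_\infty[T]\le n\sum_{j\ge0}\mathbb P_\infty(T>jn)<1/\alpha$.

Let $Y$ be the log-likelihood ratio of $\mathbb P_{\nu,\mu}$ against $\mathbb P_\infty$ on $\mathcal F_{\nu+n}$. It is independent of $\mathcal F_\nu$. Under $\mathbb P_{\nu,\mu}$ its mean is below $b_-$ and its variance is at most $2\gamma b$. By a change of measure, (8) and Chebyshev's inequality,
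$$\mathbb P_{\nu,\mu}(T\le\nu+n\mid T>\nu)\le n\alpha e^{b-3\lambda}+\mathbb P_{\nu,\mu}(Y>b-3\lambda)\le e^{-2\lambda}+\frac{2\gamma}{(C-3)^2\lambda}\le\frac1\lambda .$$
Hence $\mathcal J^L_\mu[T]\ge\mathcal J^P_\mu[T]\ge(1-1/\lambda)(n+1)$.

**Case 2: $\mathcal L_\mu(n)<h_-$ if $\star=L$, or $\mathcal P_\mu(n)<h_-$ if $\star=P$.** Then there are conflicting $\mu_1,\mu_2$, integers $k_1,k_2$, and a path $\xi$ that equals $\mu$ for $t\ge1$, such that
$$\mathsf{Div}_n(\xi\|\mu_j^{[k_j]})<h_-,\qquad j=1,2. \tag{9}$$
When $\star=P$, the path $\xi$ is $\mu$ itself.

Since $h_-<\Gamma$, Lemma 2(i) gives $k_j>n-w>-w$. We may therefore set $\xi(t)=0$ for $t\le-w$ without violating (9). Let $\mathbb Q$ be the law under which the $X_t$ are independent with parameters $\xi(t-w)$. We claim that
$$\mathbb Q(T\le w+n)\le1/\lambda. \tag{10}$$

This claim finishes the proof. On $\mathcal F_w$ the law $\mathbb Q$ is equivalent to $\mathbb P_\infty$, and given $\mathcal F_w$ the future has the same law as under $\mathbb P_{w,\mu}$. Thus
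$$\mathcal J^L_\mu[T]\ge\mathbb E_{\mathbb Q}[(T-w)^+]\ge(1-1/\lambda)(n+1).$$
When $\star=P$ we have $\mathbb Q=\mathbb P_{w,\mu}$, and the same bound holds for $\mathcal J^P_\mu[T]$.

To prove (10), fix $j$ and put $k=k_j+w\ge1$. For $1\le t\le w+n$ let $k(t)=\min\{k,t-1\}$. Since $k(t)<t$, constraint (1) gives
$$\mathbb P_{k(t),\mu_j}(T=t,\ D\text{ is wrong for }\mu_j)\le\beta. \tag{11}$$
Let $Y_t$ and $\Lambda_t$ be the log-likelihood ratios on $\mathcal F_t$ of $\mathbb Q$ against $\mathbb P_{k(t),\mu_j}$ and against $\mathbb P_{k,\mu_j}$, respectively. With $v=\mu_j(1)$,
$$Y_t=\Lambda_t+R_t\,\mathbb 1\{t\le k\},\qquad R_t=\log\frac{f(X_t)}{p_v(X_t)} .$$
We bound the two terms in turn.

By (9) and Lemma 11(c), under $\mathbb Q$ each $\Lambda_t$ has mean below $h_-$ and variance at most $2\gamma h$. Kolmogorov's inequality gives
$$\mathbb Q\Big(\max_{t\le w+n}\Lambda_t>h_-+\tfrac C4\sqrt{h\lambda}\Big)\le\frac{32\gamma}{C^2\lambda}. \tag{12}$$

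For $t\le\min\{k,w+n\}$, (9) gives $\mathsf{Div}(\xi(t-w)\|0)\le h$, so that $|\xi(t-w)|^2\le2h/\underline\sigma$. Therefore
$$\mathbb E_{\mathbb Q}[R_t]=\mathsf{Div}(0\|v)+\langle v,\nabla\Psi(0)-\nabla\Psi(\xi(t-w))\rangle\le\tfrac12\bar\sigma V^2+\bar\sigma V\sqrt{2h/\underline\sigma}.$$
By (A1), $\mathbb E_{\mathbb Q}\exp\{(r_0/V)(R_t-\mathbb E_{\mathbb Q}[R_t])\}\le e^{1/2}$. So there is a constant $C_2$, depending only on $\underline\sigma,\bar\sigma,r_0,V$, such that
$$\mathbb Q\big(R_t>C_2(\sqrt h+\lambda)\big)\le e^{-3\lambda}. \tag{13}$$

Outside the events in (12) and (13), we obtain from (8) that, for all $t\le w+n$,
$$Y_t\le h-\big(\tfrac34C-2C_2\big)\sqrt{h\lambda}\le h-3\lambda .$$
Now change measure in (11), sum over $t$, and use $w+n\le e^\lambda$. This gives
$$\mathbb Q(T\le w+n,\ D\text{ is wrong for }\mu_j)\le2e^{-2\lambda}+\frac{32\gamma}{C^2\lambda}\le\frac1{2\lambda}.$$
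Every decision is wrong for $\mu_1$ or for $\mu_2$, so (10) follows. ∎

## Appendix D: Proofs for Section VI

**Proof of Theorem 8.** Replace each signature by the step that equals $\bar\mu$ for $t\ge1$. On any interval of length $n$, this moves each path by $o(\sqrt n)$ in norm, uniformly over signatures and intervals.

For the steps, $\operatorname{sep}(w)$ is at least a constant multiple of $w$. The same therefore holds for $\mathcal M$ and large $w$, so $\mathcal M$ is polynomial. By Lemma 11(b), $\mathcal K_\mu(n)\sim nI_\mu$.

For the steps, the times $1,\dots,n$ contribute at least $n\min\{I_\mu,\mathsf{Div}(\bar\mu\|\bar\mu_j)\}$ to the divergence from the $j$-th member of a conflicting pair, whatever its shift. By Lemma 11(b),
$$\mathcal L_\mu(n)\ge n\min\{I_\mu,I^*_\mu\}(1-o(1)).$$
The choices $k_1=k_2=n$ and $k_1=k_2=0$ give the matching upper bound on $\mathcal P_\mu(n)$. Now apply Corollary 7.1. ∎

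**Proof of Theorem 9.** We first check that $\operatorname{sep}(w)\asymp w^3$. If the shift is at least $w/2$, the first half of the interval contributes order $w^3$. Otherwise, on the second half the two paths differ by an affine function of slope $\pm2$, which again contributes order $w^3$. So the family is polynomial. Also $\mathcal K_{\mu_1}(n)\sim3n^3/2$.

Every conflicting pair contains a shift of $\mu_2$. For $j\ge0$,
$$2\,\mathsf{Div}_n(\mu_1\|\mu_2^{[-j]})=\sum_{t=1}^jt^2+\Big\{n(n+1-j)^2+\frac{n^3-n}3\Big\}. \tag{14}$$
The sum comes from the times $t\le0$, and the braces from the times $1,\dots,n$. Positive shifts give larger values than $j=0$.

For Pollak's criterion, the other member of the pair can be $\mu_1$ itself. Minimizing (14) over $j=xn$ gives
$$\mathcal P_{\mu_1}(n)\sim\frac{n^3}2\min_{x\ge0}\Big\{\frac{x^3}3+(1-x)^2+\frac13\Big\}=(2-\sqrt3)\,n^3,$$
with the minimum at $x=\sqrt3-1$.

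For Lorden's criterion, the braces in (14) show that $\mathcal L_{\mu_1}(n)\ge(n^3-n)/6$. Conversely, let $\xi$ equal $\mu_2^{[-n]}$ for $t\le0$ and $\mu_1$ afterwards. Its divergences from $\mu_2^{[-n]}$ and from $\mu_1$ are both asymptotic to $n^3/6$. So $\mathcal L_{\mu_1}(n)\sim n^3/6$. Now apply Corollary 7.1. ∎

**Proof of Theorem 10.** We have $\operatorname{sep}(w)\ge w^{1-2a'}/2$. If the shift is at least $w/2$, this follows from the first coordinate. Otherwise, at each of the more than $w/2$ times at which both faults are active, some coordinate differs by at least $w^{-a'}$. Thus the family is polynomial. Also $\mathcal K_{\mu_1}(n)=n/2$.

*Pollak's criterion.* For $j\in\{2,3\}$ and $k\in\mathbb Z$, the first two coordinates give
$$2\,\mathsf{Div}_n(\mu_1\|\mu_j^{[k]})\ge\min\{k^+,n\}+\sum_{t=1}^{n-k}t^{-2a}\ge\sum_{t=1}^nt^{-2a}.$$
Equality holds for $j=2$ and $k=0$. Hence $\mathcal P_{\mu_1}(n)=\frac12\sum_{t=1}^nt^{-2a}$, and Corollary 7.1 gives the first claim.

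*Lorden's criterion.* Put
$$l=\lceil n^{1/(1-2a'+2a)}\rceil\ge n,\qquad \rho=\frac{1-2a'}{1-2a'+2a},$$
so that $l^{1-2a'}\asymp nl^{-2a}\asymp n^\rho$. We show that $\mathcal L_{\mu_1}(n)\asymp n^\rho$.

For the upper bound, let $\xi$ equal $\mu_2^{[-l]}$ for $t\le0$ and $\mu_1$ afterwards. Its divergences from $\mu_2^{[-l]}$ and $\mu_3^{[-l]}$ are at most
$$\tfrac12\sum_{t=1}^lt^{-2a'}+nl^{-2a}=O(n^\rho).$$

For the lower bound, take any conflicting pair of shifted signatures. If one of the shifts is at most $-l$, Lemma 2(i) bounds the larger divergence from below by $l^{1-2a'}/16$. Otherwise, the pair has a member that is a shift of $\mu_2$ or $\mu_3$ by more than $-l$. At each time $1\le t\le n$, this member differs from $\mu_1$ by at least $(2l)^{-a}$. It differs in the first coordinate if it has not started, and in the second if it has. Its divergence is thus at least $n(2l)^{-2a}/2$.

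Since $b_\pm\sim h_\pm\sim h$, Theorem 7 shows that the optimal Lorden delay has order $h^{1/\rho}=h^{1+2a/(1-2a')}$.

*Without $\mu_3$.* The function $\mathcal P_{\mu_1}$ is unchanged, and now $\operatorname{sep}(w)\ge w^{1-2a}/2$. The lower bound above, with $l=n$, and the inequality $\mathcal L_{\mu_1}\le\mathcal P_{\mu_1}$ give $\mathcal L_{\mu_1}(n)\asymp n^{1-2a}$. Theorem 7 completes the proof. ∎

## References

[1] E. S. Page, "Continuous inspection schemes," *Biometrika*, vol. 41, 1954.

[2] G. Lorden, "Procedures for reacting to a change in distribution," *Ann. Math. Statist.*, vol. 42, 1971.

[3] M. Pollak, "Optimal detection of a change in distribution," *Ann. Statist.*, vol. 13, 1985.

[4] T. L. Lai, "Information bounds and quick detection of parameter changes in stochastic systems," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[5] Y. Liang, A. G. Tartakovsky and V. V. Veeravalli, "Quickest change detection with non-stationary post-change observations," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

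[6] I. V. Nikiforov, "A generalized change detection problem," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[7] T. L. Lai, "Sequential multiple hypothesis testing and efficient fault detection-isolation in stochastic systems," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[8] T. Oskiper and H. V. Poor, "Online activity detection in a multiuser environment using the matrix CUSUM algorithm," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[9] I. V. Nikiforov, "A simple recursive algorithm for diagnosis of abrupt changes in random signals," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[10] I. V. Nikiforov, "A lower bound for the detection/isolation delay in a class of sequential tests," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[11] A. Warner and G. Fellouris, "Sequential change diagnosis revisited and the Adaptive Matrix CuSum," arXiv:2211.12980, 2022.

[12] A. Warner and G. Fellouris, "Worst-case misidentification control in sequential change diagnosis using the min-CuSum," arXiv:2310.00693, 2023.

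[13] W. Chen, S. Moushegian, V. Tarokh and T. Banerjee, "Score-based quickest change detection and fault identification for multi-stream signals," arXiv:2511.03967, 2025.

[14] A. S. Willsky and H. L. Jones, "A generalized likelihood ratio approach to the detection and estimation of jumps in linear systems," *IEEE Trans. Autom. Control*, vol. 21, 1976.

[15] A. G. Tartakovsky, "An asymptotic theory of joint sequential changepoint detection and identification for general stochastic models," arXiv:2102.01306, 2021.

[16] S. M. Pergamenchtchikov, A. G. Tartakovsky and V. S. Spivak, "Minimax and pointwise sequential changepoint detection and identification for general stochastic models," *J. Multivariate Anal.*, vol. 190, 2022.

[17] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.*, vol. 23, 1952.

[18] G. Lorden, "2-SPRT's and the modified Kiefer–Weiss problem of minimizing an expected sample size," *Ann. Statist.*, vol. 4, 1976.

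[19] W. Hoeffding, "Lower bounds for the expected sample size and the average risk of a sequential procedure," *Ann. Math. Statist.*, vol. 31, 1960.

[20] P. Erdős and L. Lovász, "Problems and results on 3-chromatic hypergraphs and some related questions," in *Infinite and Finite Sets*, North-Holland, 1975.
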